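# Hardness of approximation for node-connectivity augmentation problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $k$-Connectivity Augmentation the input is a $k$-connected graph $G$ and a set $E$ of candidate edges, and the goal is to make $G$ $(k+1)$-connected with as few edges of $E$ as possible. The edge-connectivity version admits ratio $1.393$ for all $k$, and ratio $1.5+\epsilon$ with arbitrary costs. For node-connectivity such ratios have been obtained only in special cases, while the only known lower bound was APX-hardness. We show that these ratios are out of reach in general: for every $\epsilon>0$ and every large enough constant $k$, the problem is NP-hard to approximate within $\frac{\mathrm e}{\mathrm e-1}-\epsilon$, where $\frac{\mathrm e}{\mathrm e-1}>1.58$. The same bound follows for $k$-Connected Subgraph and $k$-Out-Connected Subgraph, even with costs in $\{0,1\}$.

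In the rooted version, only a given set of terminals has to become $(k+1)$-connected to a root. When every candidate edge joins two terminals, ratio $2$ follows from a theorem of Frank. We prove that this is tight: ratio $2-\epsilon$ is NP-hard for every large enough constant $k$.

**Keywords:** connectivity augmentation, node-connectivity, hardness of approximation

## 1 Introduction

A graph is **$k$-connected** if it has more than $k$ nodes and stays connected after the removal of any fewer than $k$ nodes. For directed graphs we require strong connectivity. A node set $T$ is **$k$-connected to $r$** if every $v\in T\setminus\{r\}$ has $k$ internally disjoint paths to $r$. Graphs are undirected unless stated otherwise, and candidate edges are called **links**. We study two problems.

> **$k$-Connectivity Augmentation**
>
> *Input:* A $k$-connected graph $G=(V,E_G)$ and a set $E$ of links on $V$.
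>
> *Output:* A smallest $J\subseteq E$ for which $G\cup J$ is $(k+1)$-connected.

> **Rooted $k$-Connectivity Augmentation**
>
> *Input:* A graph $G=(V,E_G)$, a set $T\subseteq V$ of terminals that is $k$-connected to a root $r\in T$, and a set $E$ of links on $V$.
>
> *Output:* A smallest $J\subseteq E$ for which $T$ is $(k+1)$-connected to $r$ in $G\cup J$.

The edge-connectivity analogue of the first problem is well understood. Byrka, Grandoni, and Jabal Ameli [4] gave the first ratio below $2$. Cecchetto, Traub, and Zenklusen [5] improved it to $1.393$, and Traub and Zenklusen [23] obtained ratio $1.5+\epsilon$ for arbitrary link costs. These results hold for all $k$.

Several papers carry this progress over to node-connectivity. For $k=1$, ratios below $2$ were obtained by Nutov [19, 20], with ratio $5/3$ for leaf-to-leaf links [20]; see also [14]. Ratios below $2$ are also known when $G$ is a cycle [13] and when $k=|V|-4$ [12]. For general $k$ the problem admits ratio $17/3$ [2], and ratio $4$ if $|V|\ge 3k-5$ [18]. On the negative side, as far as we know, only APX-hardness has been proved [16, 12]. This left open whether node-connectivity augmentation is any harder to approximate than edge-connectivity augmentation. We show that it is.

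**Theorem 1.** *For every $\epsilon>0$ there is $k_0$ such that for every fixed $k\ge k_0$, $k$-Connectivity Augmentation is NP-hard to approximate within $\frac{\mathrm e}{\mathrm e-1}-\epsilon$, in both undirected and directed graphs. The same bound holds for undirected Rooted $k$-Connectivity Augmentation with $T=V$.*

Since $\frac{\mathrm e}{\mathrm e-1}>1.58$, the guarantees of [5] and [23] do not extend to node-connectivity unless P = NP, even for unit costs and constant $k$.

In **$k$-Connected Subgraph** we seek a min-cost $k$-connected spanning subgraph. In **$k$-Out-Connected Subgraph** we seek a min-cost subgraph in which $V$ is $k$-connected to a given root. The former admits ratio $4+\epsilon$ when $|V|$ is large in terms of $k$ and $\epsilon$ [21], and ratio $23$ in general [3]; see also [8]. The latter admits ratio $2$ [11, 15]. Here too we know of no earlier lower bound beyond APX-hardness. Giving cost $0$ to the edges of $G$ and cost $1$ to the links shows that the bound of Theorem 1 applies to both problems.

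An instance of the rooted problem is **terminal-to-terminal** if every link has both ends in $T$. Frank [10] proved that in a directed graph where every arc of positive cost has its head in $T$, a min-cost subgraph with a prescribed number of internally disjoint paths from $r$ to each terminal (the same number for all) can be found in polynomial time. Replacing each edge and each link by two opposite arcs then gives ratio $2$ for terminal-to-terminal instances. We prove that this is the approximability threshold.

**Theorem 2.** *For every $\epsilon>0$ there is $k_0$ such that for every fixed $k\ge k_0$, the terminal-to-terminal version of Rooted $k$-Connectivity Augmentation is NP-hard to approximate within $2-\epsilon$.*

We do not determine the threshold for the problems in Theorem 1. For the rooted problem with $T=V$ it lies between $\frac{\mathrm e}{\mathrm e-1}$ and $2$. Our $k_0$ is very large, so the theorems say nothing about small $k$.

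Much stronger lower bounds are known when links may be incident to nodes that have no connectivity requirement [16, 6, 17, 7]. Those bounds cannot hold for our problems, which admit constant ratios. We borrow from these papers the idea of adding free edges that force certain nodes into every small cut. The random colorings in Section 4 are a form of Feige's partition systems [9], and Lemma 9 follows the outline of his analysis of maximum coverage.

There are three new ingredients. The first is a family of graphs in which we control *all* cuts of size at most $k$ (Section 2). The second is a shifting of labels that lets any two gadgets share at most one link. The third is an interval covering gadget, which gives $1+\frac1{\mathrm e-1}$ where plain coverage would give $1+\frac1{\mathrm e}$.

## 2 Covering branches of trees

Both reductions pass through an intermediate problem on rooted trees. To tell the trees apart from the graph $G$, we say that they have *vertices* and *arcs*, with arcs directed away from the root. A **segment** is a directed path with at least one arc, and a **branch** is a segment from the root to a leaf. A vertex is **inner** if it has a child. Every vertex is its own ancestor and descendant.

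> **Branch Cover**
>
> *Input:* At least two disjoint rooted trees, each with at least one arc, and a set $E$ of links. Every link has two segments, lying in two different trees. Any two trees share at most one link.
>
> *Output:* A smallest $J\subseteq E$ that covers a branch in every tree.

Here $J$ **covers** a branch if each arc of the branch lies in a segment of some link in $J$. We call $J$ **feasible** if it covers a branch in every tree.

Suppose that a link $e$ has a segment from $u$ to $w$ in a tree $Q$. Then $e$ is a **link of $Q$** that **starts** at $u$ and **ends** at $w$, and $Q^e$ denotes the other tree of $e$. We split the inner vertices of $Q$ into two sets:

- $\mathrm{Low}(Q,e)$ consists of the inner vertices that are descendants of $w$.
- $\mathrm{Up}(Q,e)$ consists of all other inner vertices. In particular, it contains $u$.

For a function $m$ and a set $U$ we write $m(U)=\sum_{w\in U}m(w)$. We write $m(Q)$ for the sum over the inner vertices of $Q$.

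**Definition.** A **weighting** of a Branch Cover instance is a pair of integer functions $t,m$ on the inner vertices, with $1\le t\le m$, such that for every tree $Q$ and every inner vertex $w$ of $Q$,

$$
m(w)=1+\sum_{e\text{ ends at }w} t\big(\mathrm{Up}(Q^e,e)\big). \tag{1}
$$

The weighting is **full** if $t=m$. Its **width** is $\max_Q b_Q$, where

$$
b_Q=m(Q)+\sum_{e\text{ a link of }Q} m\big(\mathrm{Low}(Q^e,e)\big).
$$

Every instance has a weighting: take $t\equiv1$ and define $m$ by (1). A full weighting need not exist, and this accounts for the difference between Theorems 1 and 2.

**Theorem 3.** *Given a Branch Cover instance, a weighting of width $b$, and an integer $k>2b$, one can construct in time polynomial in the instance size and $k$ a graph $G=(V,E_G)$, a set $T\subseteq V$, a root $r\in T$, and a representation of the links as distinct edges on $T$, such that the following holds for all $J\subseteq E$.*

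1. *$T$ is $k$-connected to $r$ in $G$. It is $(k+1)$-connected to $r$ in $G\cup J$ if and only if $J$ is feasible.*
2. *If the weighting is full, then $T=V$ and $G$ is $k$-connected. Moreover, $G\cup J$ is $(k+1)$-connected if and only if $J$ is feasible.*

The rest of this section proves Theorem 3. The node set of $G$ is the union of the following disjoint sets.

- For every inner vertex $w$, a set $C_w$ of $m(w)$ nodes, of which $t(w)$ are terminals. We write $C(U)=\bigcup_{w\in U}C_w$, and $V_Q$ for the union of the sets $C_w$ over the inner vertices of $Q$.
- A set $Z$, all of whose nodes are terminals. It consists of the root $r$, one node $z_w$ for every inner vertex $w$, and a set $Z_Q$ of $k-b_Q$ nodes for every tree $Q$.

Since $k>2b$, we have $|Z_Q|>k/2$ for every $Q$. There are at least two trees, so $|Z|\ge k+2$. The edges of $G$ are as follows.

- The set $Z$ and each set $V_Q$ are cliques.
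- Every node of $Z_Q$ is adjacent to every node of $V_Q$.
- The node $z_w$ is adjacent to all of $C_{w'}$, for every inner descendant $w'$ of $w$.
- For every tree $Q$ and every link $e$ of $Q$, every node of $C(\mathrm{Low}(Q,e))$ is adjacent to every terminal in $V_{Q^e}$.

The last rule is applied to both trees of each link. A link that starts at $u$ in one of its trees and at $u'$ in the other is represented by an edge between a terminal of $C_u$ and a terminal of $C_{u'}$. These edges are distinct because two trees share at most one link.

Let $N(A)$ denote the set of nodes outside $A$ that have a neighbor in $A$ in the graph $G$. A **stem** of $Q$ is a non-empty set of inner vertices of $Q$ that is closed under taking ancestors.

**Lemma 4.** *Let $A\subseteq V_Q$ contain a terminal, and let $U$ be the smallest stem with $A\subseteq C(U)$. Then*

$$|N(A)|=k+|C(U)\setminus A|.$$

*Furthermore, for a link $e$ of $Q$, a terminal of $C(\mathrm{Up}(Q^e,e))$ belongs to $N(A)$ if and only if $e$ ends at a vertex of $U$.*

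*Proof.* An inner vertex $w$ is in $U$ exactly when $A$ meets $C_{w'}$ for some inner descendant $w'$ of $w$. Hence $z_w\in N(A)$ if and only if $w\in U$. Likewise, $A$ meets $C(\mathrm{Low}(Q,e))$ if and only if $e$ ends at a vertex of $U$.

Since $e$ is the only link shared by $Q$ and $Q^e$, all edges between $V_Q$ and $V_{Q^e}$ arise from $e$. As $A$ contains a terminal, $N(A)$ contains $C(\mathrm{Low}(Q^e,e))$. A node of $C(\mathrm{Up}(Q^e,e))$ is in $N(A)$ exactly when it is a terminal and $A$ meets $C(\mathrm{Low}(Q,e))$. This proves the second statement.

It also shows that $A\cup N(A)$ is the disjoint union of the following two groups of sets.

- The sets $V_Q$ and $Z_Q$, and the sets $C(\mathrm{Low}(Q^e,e))$ over all links $e$ of $Q$. Together they have $b_Q+|Z_Q|=k$ nodes.
- For every $w\in U$, the node $z_w$ and the terminals of $C(\mathrm{Up}(Q^e,e))$ over all links $e$ that end at $w$. By (1), these are $m(w)$ nodes for each $w$.

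Thus $|A|+|N(A)|=k+m(U)=k+|C(U)|$. ∎

Say that a link **leaves** a node set $A$ if it joins $A$ to $V\setminus(A\cup N(A))$.

**Lemma 5.** *A set $J\subseteq E$ covers a branch of $Q$ if and only if for every stem $U$ of $Q$ some link of $J$ leaves $C(U)$.*

*Proof.* Only links of $Q$ have an end in $V_Q$, and the other end of such a link $e$ is a terminal of $C(\mathrm{Up}(Q^e,e))$. So by Lemma 4, $e$ leaves $C(U)$ if and only if its segment in $Q$ starts in $U$ and ends outside $U$.

Suppose that $J$ covers a branch, and let $U$ be a stem. The branch has an arc $uv$ with $u\in U$ and $v\notin U$. A segment that contains this arc starts at an ancestor of $u$ and ends at a descendant of $v$, so its link leaves $C(U)$.

Suppose that $J$ covers no branch. Let $U$ be the set of vertices reachable from the root along arcs that lie in segments of $J$. Then $U$ contains no leaf, so it is a stem. Every segment of $J$ that starts in $U$ also ends in $U$. Hence no link of $J$ leaves $C(U)$. ∎

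Call $S\subseteq V$ a **separator for $J$** if $|S|\le k$ and $(G\cup J)\setminus S$ has a component $A$ that contains a terminal and is disjoint from $Z$.

For such $S$ and $A$ we have $N(A)\subseteq S$. If $A$ met two sets $V_Q$ and $V_{Q'}$, then $|S|\ge|Z_Q|+|Z_{Q'}|>k$. So $A\subseteq V_Q$ for some $Q$. Lemma 4 now gives $|S|=k$, $S=N(A)$, and $A=C(U)$ for a stem $U$. No link of $J$ leaves $A$, so $J$ is infeasible by Lemma 5.

Conversely, if $J$ is infeasible, then Lemma 5 gives a stem $U$ such that no link of $J$ leaves $C(U)$. Then $N(C(U))$ is a separator for $J$. It avoids $r$, since $r$ has no neighbor outside $Z$. We have shown:

> $(\ast)$ Every separator has exactly $k$ nodes. A separator for $J$ exists if and only if $J$ is infeasible, and in that case there is one that avoids $r$.

Each node of $Z\setminus\{r\}$ has $k+1$ internally disjoint paths to $r$ inside the clique $Z$. A terminal $v\notin Z$ is not adjacent to $r$ in $G\cup J$, and any set of at most $k$ nodes that separates $v$ from $r$ is a separator for $J$. So part 1 of Theorem 3 follows from $(\ast)$ and Menger's theorem.

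If the weighting is full, then all nodes are terminals. In this case every set of at most $k$ nodes whose removal disconnects $G\cup J$ is a separator for $J$, and $(\ast)$ gives part 2. Theorem 3 is proved.

## 3 The terminal-to-terminal case (Theorem 2)

We reduce from the following problem.

> **Label Cover**
>
> *Input:* A simple bipartite graph $(X\cup Y,F)$, label sets $\Sigma$ and $\Gamma$, and a map $\pi_f:\Sigma\to\Gamma$ for every $f\in F$.
>
> *Output:* A labeling $\lambda$ of $X$ by $\Sigma$ and of $Y$ by $\Gamma$ that satisfies as many edges as possible, where $f=xy$ is satisfied if $\pi_f(\lambda(x))=\lambda(y)$.

The next statement follows from the PCP theorem [1] and parallel repetition [22]; see [9] for the regularity.

**Theorem 6** ([1, 22, 9])**.** *For every $\delta>0$ there are constants $\Delta_X,\Delta_Y$ and fixed finite sets $\Sigma,\Gamma$ such that, for Label Cover instances in which all degrees in $X$ equal $\Delta_X$ and all degrees in $Y$ equal $\Delta_Y$, it is NP-hard to distinguish between the following cases.*

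- *Yes-instance: some labeling satisfies all edges.*
- *No-instance: every labeling satisfies at most $\delta|F|$ edges.*

Let $q=|\Sigma|$ and identify $\Sigma$ with the additive group $\mathbb Z_q$. A **spider** is a rooted tree whose branches, called **legs**, have only the root in common. We build the following Branch Cover instance.

- For $x\in X$ and $s\in\Sigma$ there is a spider $A(x,s)$ with one leg for each $\sigma\in\Sigma$. The arcs of each leg are indexed by the edges of $F$ at $x$.
- For $y\in Y$ and $c\in\Sigma$ there is a spider $B(y,c)$ with one leg for each $\gamma\in\Gamma$. The arcs of each leg are indexed by the edges of $F$ at $y$.
- For $f=xy\in F$ and $c,\sigma\in\Sigma$ there is a link $(f,c,\sigma)$. Its segments are single arcs: arc $f$ on leg $\sigma$ of $A(x,c+\sigma)$, and arc $f$ on leg $\pi_f(\sigma)$ of $B(y,c)$.

A link shared by $A(x,s)$ and $B(y,c)$ must be $(xy,c,s-c)$, so two trees share at most one link. This is the purpose of shifting by $\sigma$. Let $K=q|F|$.

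**Lemma 7.** *A yes-instance has a feasible set of $K$ links. In a no-instance, every feasible set has at least $(2-2\sqrt\delta)K$ links.*

*Proof.* If $\lambda$ satisfies all edges, take the $K$ links $(xy,c,\lambda(x))$. They cover leg $\lambda(x)$ of every $A(x,s)$ and leg $\lambda(y)$ of every $B(y,c)$.

Now let $J$ be feasible in a no-instance. Choose a covered leg $\alpha(x,s)$ in each $A(x,s)$ and a covered leg $\beta(y,c)$ in each $B(y,c)$. Each arc of a spider $A(x,s)$ is the segment of exactly one link. So the links on the legs $\alpha(x,s)$ form a set $J_0\subseteq J$ of size $K$. Let

$$
S(x,c)=\{\sigma\in\Sigma:\alpha(x,c+\sigma)=\sigma\}.
$$

Then $(xy,c,\sigma)\in J_0$ if and only if $\sigma\in S(x,c)$. Also $\sum_c|S(x,c)|=q$, since each $s\in\Sigma$ contributes exactly one pair $(c,\sigma)$ with $c+\sigma=s$.

Call a pair $(f,c)$ with $f=xy$ **good** if $\beta(y,c)\in\pi_f(S(x,c))$. If the pair is not good, then arc $f$ on the chosen leg of $B(y,c)$ is covered by a link $(f,c,\sigma)\in J\setminus J_0$. There are $K$ pairs, and different pairs give different links. It thus suffices to show that at most $2\sqrt\delta K$ pairs are good.

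By Markov's inequality, at most $\sqrt\delta K$ pairs have $|S(x,c)|>1/\sqrt\delta$. To count the other good pairs, fix $c$. Label each $y$ by $\beta(y,c)$, and each $x$ by a uniformly random member of $S(x,c)$, or arbitrarily if this set is empty. If $(f,c)$ is good and $|S(x,c)|\le1/\sqrt\delta$, then $f$ is satisfied with probability at least $\sqrt\delta$. At most $\delta|F|$ edges can be satisfied, so there are at most $\sqrt\delta|F|$ such pairs for each $c$. Summing over $c$ gives the bound. ∎

Use the weighting with $t\equiv1$. The number of vertices and links of each tree is bounded in terms of $\delta$, and hence so is the width $b$. For $\delta<\epsilon^2/4$ and $k_0=2b+1$, Theorem 2 follows from Theorems 3 and 6 and Lemma 7.

Here and in the next section we may assume that $E$ itself is feasible. This can be checked in polynomial time, and if it fails we have a no-instance.

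## 4 The spanning case (Theorem 1)

We now need a full weighting. In the instance of Section 3, setting $t=m$ makes the equations (1) circular, since the weights on each side depend on those on the other side. We break the circle by replacing the spiders $B(y,c)$ with paths that meet their partners in a fixed order.

Fix an integer $R\ge2$, and let $L=R^2$ and $n=L-R+1$. The elements of $[L]=\{1,\dots,L\}$ are called **slots**. The **windows** are the sets $W_j=\{j,\dots,j+R-1\}$ for $1\le j\le n$.

Given a Label Cover instance as in Theorem 6, a **test** $g$ consists of:

- a node $y\in Y$ and a sequence $f_1=x_1y,\dots,f_L=x_Ly$ of edges at $y$, with repetitions allowed;
- shifts $c_1,\dots,c_L\in\Sigma$;
- a coloring $\chi:\Gamma\to\mathbb Z_R$.

The number of tests is $M=|Y|\,\Delta_Y^L\,q^L R^{|\Gamma|}$. The links are the triples $(g,i,\sigma)$, where $g$ is a test, $i$ is a slot, $\sigma\in\Sigma$, and

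$$
\chi(\pi_{f_i}(\sigma))\equiv i \pmod R. \tag{2}
$$

The trees and segments are as follows.

- For every test $g$ there is a path $P_g=v_0v_1\cdots v_n$ rooted at $v_0$. The segment of $(g,i,\sigma)$ in $P_g$ consists of the arcs $v_{j-1}v_j$ with $i\in W_j$. It starts at $v_{\max\{i-R,0\}}$ and ends at $v_{\min\{i,n\}}$.
- For $i\in[L]$, $x\in X$, and $s\in\Sigma$ there is a spider $A(i,x,s)$ with one leg for each $\sigma\in\Sigma$. Leg $\sigma$ has one arc for every link $(g,i,\sigma)$ whose test has $x_i=x$ and $c_i+\sigma=s$, in any order. This arc is the second segment of the link.

A link shared by $P_g$ and $A(i,x,s)$ must be $(g,i,s-c_i)$, so this is a valid Branch Cover instance. A link set covers $P_g$ exactly when the slots of its links $(g,i,\sigma)$ meet every window.

Fix $i$ and $\sigma$. In a uniformly random test, the variables $x_i$, $c_i$, and $\chi(\pi_{f_i}(\sigma))$ are independent and uniform. So every leg has the same length

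$$
d=\frac{M}{|X|\,qR}=\Delta_X\Delta_Y^{L-1}q^{L-1}R^{|\Gamma|-1}.
$$

Consequently, choosing one leg in every spider selects exactly $K=L|X|q\,d=RM$ links.

**Lemma 8.** *This instance has a full weighting, computable in polynomial time, whose width is bounded in terms of $R$ and $\delta$.*

*Proof.* Give rank $2j+1$ to the inner vertex $v_j$ of each path, and rank $2i$ to all inner vertices of each spider $A(i,x,s)$. We check that the right-hand side of (1) involves only vertices of smaller rank than $w$.

If $w$ lies in $A(i,x,s)$, then a link $e$ that ends at $w$ has slot $i$. For its path $P_g$ we have $\mathrm{Up}(P_g,e)=\{v_j:j<\min\{i,n\}\}$, and these vertices have rank at most $2i-1$.

If $w=v_j$ is an inner vertex of a path, then $j<n$. So every link that ends at $w$ has slot $j$, and the inner vertices of its spider have rank $2j$.

Hence (1) with $t=m$ defines $m$ by induction on the rank. A spider has at most $qd$ inner vertices and $qd$ links. A path has at most $L$ inner vertices and at most $Lq$ links. All ranks are at most $2L$. These numbers depend only on $R$ and $\delta$, so the weights and the width are bounded in terms of $R$ and $\delta$. ∎

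Suppose that $\lambda$ satisfies all edges, and take the $K$ links on the legs $\lambda(x)$ of the spiders $A(i,x,s)$. For a test $g$ and a slot $i\equiv\chi(\lambda(y))\pmod R$, the triple $(g,i,\lambda(x_i))$ satisfies (2), so it is one of the chosen links. Every window contains such a slot. Thus a yes-instance has a feasible set of $K$ links.

For no-instances we prove the following in Section 5. Let

$$
\rho=\left(1-\frac1R\right)^R,\qquad \theta_R=\sum_{j=1}^{R}\left(1-\frac jR\right)\rho^j .
$$

**Lemma 9.** *In a no-instance, every feasible set has at least $(1+\theta_R-R^4\delta)K$ links.*

We have $\rho\le1/\mathrm e$, and $\rho\to1/\mathrm e$ as $R\to\infty$. By dominated convergence, $\theta_R\to\sum_{j\ge1}\mathrm e^{-j}=\frac1{\mathrm e-1}$. Choose $R$ with $\theta_R>\frac1{\mathrm e-1}-\frac\epsilon2$, and let $\delta=\frac{\epsilon}{2R^4}$. The gap between no-instances and yes-instances then exceeds $\frac{\mathrm e}{\mathrm e-1}-\epsilon$.

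Let $b$ be the bound on the width from Lemma 8, and let $k_0=2b+1$. Theorem 3 gives both undirected statements of Theorem 1.

It remains to treat directed graphs. Every link joins a node of a spider to a node of a path. Let $D$ be obtained from $G$ by replacing each edge with two opposite directed edges, and by adding every link directed from its path end to its spider end. The candidate edges are the links directed the other way. The graph $D$ is $k$-connected, since $G$ is.

If $J$ is feasible, then $D\cup J$ contains both orientations of every edge of $G\cup J$, so it is $(k+1)$-connected.

If $J$ is infeasible, then Lemma 5 gives a stem $U$ of a tree $Q$ such that no link of $J$ leaves $A=C(U)$. Let $A^*=V\setminus(A\cup N(A))$, and note that $r\in A^*$. If $Q$ is a spider, then $D\cup J$ has no edge from $A$ to $A^*$. If $Q$ is a path, then it has no edge from $A^*$ to $A$. As $|N(A)|=k$, the graph $D\cup J$ is not $(k+1)$-connected.

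So the directed instance has the same feasible sets, and the same gap applies.

## 5 Proof of Lemma 9

For $I\subseteq[L]$, let $\varphi(I)$ be the least number of slots that must be added to $I$ so that it meets every window. The function $\varphi$ is non-increasing. Also $0\le\varphi\le R$, since the $R$ multiples of $R$ in $[L]$ meet every window.

We will show that the legs chosen in a no-instance help a typical path about as little as independent random slots would. We first bound $\varphi$ for such slots.

**Lemma 10.** *If a random set $I\subseteq[L]$ contains the slots independently, each with probability at most $1/R$, then $\mathbb E[\varphi(I)]\ge R\,\theta_R$.*

*Proof.* Since $\varphi$ is non-increasing, we may assume that all the probabilities equal $1/R$.

Call a pair $(i,j)$ of positive integers with $i+jR\le L$ **open** if $i\in I$ and $I$ contains none of $i+1,\dots,i+jR$. To an open pair assign the window $\{i+(j-1)R+1,\dots,i+jR\}$, which misses $I$.

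These windows are pairwise disjoint. This is clear for pairs with the same $i$. If $(i,j)$ and $(i',j')$ are open and $i<i'$, then $i'\in I$ implies $i+jR<i'$. So $\varphi(I)$ is at least the number of open pairs.

For each $j\le R$ there are $L-jR$ choices of $i$, and each gives an open pair with probability $\rho^j/R$. Therefore

$$
\mathbb E[\varphi(I)]\ \ge\ \sum_{j=1}^R\frac{L-jR}{R}\,\rho^j\ =\ \sum_{j=1}^R(R-j)\rho^j\ =\ R\,\theta_R. \qquad ∎
$$

Let $J$ be feasible in a no-instance. Choose a covered leg $\alpha(i,x,s)$ in each spider $A(i,x,s)$. The links on these legs form a set $J_0\subseteq J$ of size $K$.

For a test $g$, let $I_g$ be the set of slots $i$ for which $J_0$ contains a link $(g,i,\sigma)$. Since $J$ covers $P_g$, the set $J\setminus J_0$ contains at least $\varphi(I_g)$ links of $P_g$. Different paths have different links. Hence, for a uniformly random test $g$,

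$$
|J|\ \ge\ K+M\cdot\mathbb E[\varphi(I_g)]. \tag{3}
$$

For this random test define

$$
S_i=\{\sigma\in\Sigma:\alpha(i,x_i,c_i+\sigma)=\sigma\},\qquad \Gamma_i=\pi_{f_i}(S_i).
$$

These sets do not depend on $\chi$. By (2), we have $i\in I_g$ if and only if $\chi$ gives color $i\bmod R$ to some member of $\Gamma_i$.

Let $\mu_{i,x}$ be the distribution of $\alpha(i,x,s)$ for a uniformly random $s\in\Sigma$. Conditioned on $y,f_1,\dots,f_L$, the set $S_i$ depends only on $c_i$. So under this conditioning the sets $S_1,\dots,S_L$ are independent, and

$$
\Pr[\sigma\in S_i]=\mu_{i,x_i}(\sigma),\qquad \mathbb E|S_i|=1. \tag{4}
$$

**Lemma 11.** *For distinct slots $i,j$ we have $\Pr[\Gamma_i\cap\Gamma_j\ne\emptyset]\le\delta$.*

*Proof.* By the union bound, conditional independence, and (4), the probability is at most

$$
\mathbb E_{y,f_i,f_j}\Bigg[\sum_{\sigma,\sigma':\ \pi_{f_i}(\sigma)=\pi_{f_j}(\sigma')}\mu_{i,x_i}(\sigma)\,\mu_{j,x_j}(\sigma')\Bigg]. \tag{5}
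$$

Consider the following random labeling, in which all choices are independent. Each $x\in X$ draws its label from $\mu_{i,x}$. Each $y\in Y$ picks a uniformly random incident edge $f'=x'y$, draws a fresh $\sigma'$ from $\mu_{j,x'}$, and takes the label $\pi_{f'}(\sigma')$.

The edge $f_i$ is uniform in $F$. Given $f_i$, the edge $f_j$ is a uniform edge at $y$. So (5) equals the expected fraction of edges that this labeling satisfies, which is at most $\delta$ in a no-instance. ∎

Now draw independent uniform colorings $\chi_1,\dots,\chi_L:\Gamma\to\mathbb Z_R$, independent of $g$. Let $I'$ be the set of slots $i$ such that $\chi_i$ gives color $i\bmod R$ to some member of $\Gamma_i$.

Condition on $y,f_1,\dots,f_L$. The event $i\in I'$ then depends only on $c_i$ and $\chi_i$, so these events are independent. By (4), each has probability at most $\mathbb E|S_i|/R=1/R$. Lemma 10 therefore gives $\mathbb E[\varphi(I')]\ge R\,\theta_R$.

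Next condition on $y$, on all the edges $f_i$, and on all the shifts $c_i$. If the sets $\Gamma_i$ are pairwise disjoint, then the restrictions of $\chi$ to them are independent and uniform. In that case $I_g$ and $I'$ have the same conditional distribution. By Lemma 11, the sets fail to be pairwise disjoint with probability at most $L^2\delta=R^4\delta$. Since $0\le\varphi\le R$,

$$
\mathbb E[\varphi(I_g)]\ \ge\ \mathbb E[\varphi(I')]-R\cdot R^4\delta\ \ge\ R\,(\theta_R-R^4\delta).
$$

Substituting this into (3) and using $K=RM$ gives $|J|\ge(1+\theta_R-R^4\delta)K$. Lemma 9 follows, and with it Theorem 1.

## References

1. S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM*, 45(3):501–555, 1998.
2. A. Belgi and Z. Nutov. Constant-factor approximation algorithms for minimum-cost $k$-node-connectivity augmentation. arXiv:2611.35858, 2026.
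3. A. Belgi and Z. Nutov. Constant-factor approximations for minimum-cost $k$-connected spanning subgraphs. arXiv:2612.09940, 2026.
4. J. Byrka, F. Grandoni, and A. Jabal Ameli. Breaching the 2-approximation barrier for connectivity augmentation: a reduction to Steiner tree. In *STOC*, pages 815–825, 2020.
5. F. Cecchetto, V. Traub, and R. Zenklusen. Bridging the gap between tree and connectivity augmentation: unified and stronger approaches. In *STOC*, 2021.
6. T. Chakraborty, J. Chuzhoy, and S. Khanna. Network design for vertex connectivity. In *STOC*, 2008.
7. J. Cheriyan, B. Laekhanukit, G. Naves, and A. Vetta. Approximating rooted Steiner networks. In *SODA*, 2012.
8. J. Cheriyan and L. A. Végh. Approximating minimum-cost $k$-node connected subgraphs via independence-free graphs. *SIAM J. Comput.*, 43(4):1342–1362, 2014.
9. U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM*, 45(4):634–652, 1998.
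10. A. Frank. Rooted $k$-connections in digraphs. *Discrete Applied Mathematics*, 157(6):1242–1254, 2009.
11. A. Frank and É. Tardos. An application of submodular flows. *Linear Algebra and its Applications*, 114/115:329–348, 1989.
12. W. Gálvez, D. Hyatt-Denesik, A. Jabal Ameli, and L. Sanità. Node connectivity augmentation of highly connected graphs. arXiv:2311.17010, 2023.
13. W. Gálvez, F. Sanhueza-Matamala, and J. A. Soto. Approximation algorithms for vertex-connectivity augmentation on the cycle. In *WAOA*, 2021. arXiv:2111.02234.
14. D. Hyatt-Denesik, A. Jabal Ameli, and L. Sanità. Finding almost tight witness trees. In *ICALP*, 2023.
15. S. Khuller and B. Raghavachari. Improved approximation algorithms for uniform connectivity problems. *J. Algorithms*, 21(2):434–450, 1996.
16. G. Kortsarz, R. Krauthgamer, and J. R. Lee. Hardness of approximation for vertex-connectivity network design problems. *SIAM J. Comput.*, 33(3):704–720, 2004.
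17. Y. Lando and Z. Nutov. Inapproximability of survivable networks. *Theoretical Computer Science*, 410:2122–2125, 2009.
18. Z. Nutov. Improved approximation algorithms for minimum cost node-connectivity augmentation problems. *Theory of Computing Systems*, 62(3):510–532, 2018.
19. Z. Nutov. 2-node-connectivity network design. arXiv:2002.04048, 2020.
20. Z. Nutov. Approximation algorithms for connectivity augmentation problems. arXiv:2009.13257, 2020.
21. Z. Nutov. A $(4+\epsilon)$-approximation for $k$-connected subgraphs. In *SODA*, 2020. arXiv:1901.07246.
22. R. Raz. A parallel repetition theorem. *SIAM J. Comput.*, 27(3):763–803, 1998.
23. V. Traub and R. Zenklusen. A $(1.5+\varepsilon)$-approximation algorithm for weighted connectivity augmentation. In *STOC*, pages 1820–1833, 2023.
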